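# When does a coset poset detect the nilpotency class?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritschacher and Villarreal studied the poset of cosets of subgroups of class ≤ 2 in a group $G$ of class ≤ 3 with $\gamma_3(G)^3=1$. They proved that it is simply connected exactly when $G$ is 2-Engel, and 2-connected exactly when $G$ has class ≤ 2. We remove the bound on the class from both statements. We extend the second to larger exponents, including all finite 3-groups of class ≤ 5, and show that the first fails at exponent 9. We then determine all pairs $(q,p)$ for which some fixed connectivity of the analogous poset forces a finite $p$-group of class $\le q+1$ to have class $\le q$. Our results answer all three questions posed by Gritschacher and Villarreal.

## 1. Introduction

For a group $G$ and $q\ge1$, let $X_q(G)$ be the simplicial complex whose simplices are the finite nonempty subsets of $G$ lying in a coset of a nilpotent subgroup of class $\le q$. It is homotopy equivalent to the poset $\mathscr C(\mathcal N_{q+1},G)$ of all such cosets [AH, Theorem 1.4]. If $G$ has class $\le q$, then $X_q(G)$ is a full simplex and is contractible. We study the converse.

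We put $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. The lower central series is $\gamma_i(G)$. For a subgroup $M$, we write $M^r$ for the subgroup generated by the $r$-th powers of its elements.

### Previous results

Okay [O1] showed that $X_1(G)$ is simply connected only if $G$ is abelian. For $q\geq 2$, the best result I know of is the following.

**Theorem** (Gritschacher–Villarreal [GV, Theorem 1.1]). *Let $G$ have class $\le3$ and $\gamma_3(G)^3=1$. Then $X_2(G)$ is simply connected if and only if $G$ is 2-Engel, and 2-connected if and only if $G$ has class $\le2$.*

Still in class ≤ 3, they prove a homological version assuming only that $[H,H]^3$ is central for every subgroup $H$ of class ≤ 2. They also treat two-generator $p$-groups [GV, Theorems 3.4 and 3.9]. They ask three questions [GV, Questions 1.2–1.4], which to my knowledge have remained open.

1. If $G$ is a 3-group of class ≤ 3 and $X_2(G)$ is simply connected, is $G$ 2-Engel?
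2. If $G$ has class $\le q+1$ and $X_q(G)$ is $q$-connected, does $G$ have class $\le q$?
3. If $G$ is finite and $X_q(G)$ is contractible, is $G$ nilpotent?

### New results

**Theorem A.** *Let $G$ be a nilpotent group of any class, or any finite group. Put $M=\gamma_3(G)$.*

*(i) If $X_2(G)$ is simply connected, then $G/M^3$ is 2-Engel. If $M^3=1$, then $X_2(G)$ is simply connected if and only if $G$ is 2-Engel.*

*(ii) Suppose that $M^{27}=1$, or that $G$ has class $\le5$ and the exponent of $M$ is any power of 3. Then $X_2(G)$ is 2-connected if and only if $G$ has class $\le2$.*

For nilpotent $G$, the proof uses only the vanishing of homology with $\mathbb F_3$-coefficients. The exponent in (i) cannot be increased, and Question 1 has a negative answer:

**Theorem B.** *There is a finite 3-group $G$ of class 3 with $\gamma_3(G)\cong\mathbb Z/9$ such that $X_2(G)$ is simply connected and $G$ is not 2-Engel.*

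Question 2 has a negative answer for every $q\ge2$, however much connectivity is assumed:

**Theorem C.** *Let $q\ge2$ and $e\ge2$, with $3\nmid e$ if $q=2$. For every $k$ there is a finite nilpotent group $G$ of class $q+1$ with $\gamma_{q+1}(G)\cong\mathbb Z/e$ such that $X_q(G)$ is $k$-connected. There is also a countable locally finite group $G$ of class $q+1$ with $\gamma_{q+1}(G)\cong\mathbb Z/e$ and $X_q(G)$ contractible. If $e$ is a power of a prime $p$, these groups can be taken to be $p$-groups.*

Theorems A and C settle Question 2 for finite groups at each prime.

**Corollary D.** *For $q\ge1$ and a prime $p$, the following are equivalent.*

*(a) Every finite $p$-group $G$ of class $\le q+1$ with $X_q(G)$ $q$-connected has class $\le q$.*

*(b) For some $k$, every finite $p$-group $G$ of class $\le q+1$ with $X_q(G)$ $k$-connected has class $\le q$.*

*(c) Either $q=1$ or $(q,p)=(2,3)$.*

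Question 3 has a positive answer, in two stronger forms.

**Theorem E.** *Let $G$ be finite and $q\ge1$. If $X_q(G)$ is simply connected, then $G$ is nilpotent. Moreover, $X_q(G)$ is $\mathbb Q$-acyclic if and only if $G$ is nilpotent of class $\le q$.*

We do not decide whether the equivalence in Theorem A(ii) holds for every finite 3-group. A counterexample would need class at least 6 and $\gamma_3$ of exponent at least 81.

The use of commutator cochains as obstructions comes from [GV]. Our examples are central powers of a fixed finite group. They are analogues of the extraspecial groups, whose coset posets for $q=1$ were studied in [O2].

## 2. Preliminaries

Let $L^n(V)\subseteq V^{\otimes n}$ be the degree $n$ part of the free Lie algebra on a free module $V$. We use the following classical facts.

* **Levi's theorem** (see [R, §12.3]). A 2-Engel group $K$ has class ≤ 3 and satisfies $\gamma_3(K)^3=1$. Its two-generator subgroups have class ≤ 2.
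* **Magnus–Witt** [MKS, Chapter 5]. For a free group $F$ there is a natural isomorphism $\gamma_n(F)/\gamma_{n+1}(F)\cong L^n(F^{\rm ab})$.
* **Dynkin–Specht–Wever** [MKS, Chapter 5]. The map $v_1\otimes\dots\otimes v_n\mapsto[v_1,\dots,v_n]$ restricts to multiplication by $n$ on $L^n(V)$.
* A simplicial abelian group is a Kan complex, and its homotopy groups are the homology groups of its chain complex. For this, normalization, and the Eilenberg–Zilber theorem, see [W, Chapter 8].

The 1-skeleton of $X_q(G)$ is a complete graph, so every edge loop in $X_q(G/N)$ lifts to an edge loop in $X_q(G)$. Hence the condition $H_1(X_q(G);\mathbb F_3)=0$ passes to quotients of $G$.

### The cohomology of a functor

Let $R=\mathbb Z$ or $\mathbb Z/e$. For a finite set $S$, let $R^S$ be the free module on $S$, and let $R^S_0$ be the submodule of elements with coordinate sum zero. For $[m]=\{0,\dots,m\}$, denote the basis of $R^{[m]}$ by $x_0,\dots,x_m$. Then $R_0^{[m]}$ has basis $a_i=x_i-x_{i-1}$, $1\le i\le m$.

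Let $T$ be a functor from finitely generated free $R$-modules to $R$-modules. Write $H^*(T)$ for the cohomology of the cosimplicial module $C^m(T)=T(R_0^{[m]})$. We regard its elements as expressions $f(a_1,\dots,a_m)$. The differential is
$$\delta f=f(a_2,\dots,a_{m+1})+\sum_{i=1}^m(-1)^if(\dots,a_i+a_{i+1},\dots)+(-1)^{m+1}f(a_1,\dots,a_m).$$
The same cohomology is computed by the *normalized* cochains, which vanish when any $a_i$ is set to zero.

If $f$ is additive in every variable except possibly the $i$-th, the sum telescopes to
$$\delta f=(-1)^i\big(f(\dots,a_i+a_{i+1},\dots)-f(\dots,a_i,\dots)-f(\dots,a_{i+1},\dots)\big).\tag{1}$$
In each term the other arguments are $a_1,\dots,a_{i-1},a_{i+2},\dots,a_{m+1}$.

Write $a,b,c$ for $a_1,a_2,a_3$. For $T=L^3$, formula (1) and the Jacobi identity give
$$\delta[a,b,a]=[a,b,c]-2[a,c,b],\qquad \delta[a,b,b]=[a,b,c]+[a,c,b],\qquad\delta[a,b,c]=0.\tag{2}$$

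**Lemma 2.1.** *For $R=\mathbb Z$ and $n\ge3$, we have $n\cdot H^*(L^n)=0$.*

*Proof.* The normalized complex of $\Lambda^j$ is a single copy of $\mathbb Z$ in degree $j$, generated by $a_1\wedge\dots\wedge a_j$. By the case $j=1$ and Eilenberg–Zilber, the functor $V^{\otimes n}$ has cohomology $\mathbb Z$, concentrated in degree $n$. The cocycle $a_1\otimes\dots\otimes a_n$ maps to the generator of $H^n(\Lambda^n)$. So $V^{\otimes n}\to\Lambda^nV$ induces an isomorphism on cohomology.

The commutator of two vectors is central in the exterior algebra, so the composite $L^n(V)\to\Lambda^nV$ is zero. Thus $L^n(V)\to V^{\otimes n}$ is zero on cohomology. By Dynkin–Specht–Wever, multiplication by $n$ on $L^n$ factors through this inclusion. ∎

## 3. Proof of Theorem E

Suppose $X_q(G)$ is simply connected. We use the principle from [O1] that a map $f\colon G\to G$ which is a homomorphism on every subgroup of class $\le q$ is then a homomorphism.

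To see this, label each oriented edge $(x,y)$ by $f(x^{-1}y)$. The product of the labels around any 2-simplex is 1, so the same holds around every edge loop. The loop through $1,x,xy$ gives $f(x)f(y)=f(xy)$.

Now let $G$ be finite, and let $f(g)$ be the $p$-part of $g$. This map is a homomorphism on each nilpotent subgroup, hence on $G$. Its image is the set of all $p$-elements, which is therefore a subgroup. This holds for every $p$, so $G$ is nilpotent.

For the second assertion we use the two-sided action on cosets, as in [SW, GSW]. Suppose the order complex $\Delta$ of $\mathscr C(\mathcal N_{q+1},G)$ is $\mathbb Q$-acyclic. Let $x\in G$ act by left multiplication, and let a Sylow $p$-subgroup $P$ act by right multiplication. These actions commute.

The Lefschetz formula gives $\chi(\Delta^x)=1$, so $\chi((\Delta^x)^P)\equiv1\pmod p$. Some coset $gH$, with $H$ of class $\le q$, is therefore fixed by both $x$ and $P$. This means that $g^{-1}xg\in H$ and $P\le H$. In particular $P$ has class $\le q$. Since $H$ is nilpotent, it normalizes $P$.

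Thus every $x\in G$ is conjugate into $N_G(P)$. A finite group is not the union of the conjugates of a proper subgroup, so $P$ is normal. As $p$ was arbitrary, $G$ is nilpotent of class $\le q$. The converse is clear. ∎

## 4. Proof of Theorem A

Write $X=X_2(G)$, and let $A$ be a $G$-module. Call an inhomogeneous cochain $f(g_1,\dots,g_m)$ with values in $A$ *relative* if it vanishes whenever $\langle g_1,\dots,g_m\rangle$ has class ≤ 2.

**Lemma 4.1.** *Suppose $A$ is killed by a power of 3 and $H_1(X;\mathbb F_3)=0$. Then every relative 2-cocycle is zero. If also $H_2(X;\mathbb F_3)=0$, then every relative 3-cocycle is the coboundary of a relative 2-cochain.*

*Proof.* Let $Q_*$ be the quotient of the homogeneous bar resolution of $G$ by the ordered chain complex of $X$. It is a complex of free $\mathbb ZG$-modules with $Q_0=Q_1=0$, and $H_i(Q\otimes\mathbb F_3)\cong\widetilde H_{i-1}(X;\mathbb F_3)$. The relative cochains form the complex $\operatorname{Hom}_G(Q,A)$.

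Suppose $Q\otimes\mathbb F_3$ is exact in degrees $\le r$. It is a bounded-below complex of free $\mathbb F_3G$-modules, so it has a contracting homotopy in those degrees. Hence $H^i(\operatorname{Hom}_G(Q,A))=0$ for $i\le r$ when $3A=0$. The long exact sequence extends this to every $A$ killed by a power of 3. Take $r=2$ or $r=3$, and recall that $Q_1=0$. ∎

### Two universal words

Let $F_m$ be the free group on $a_1,\dots,a_m$. The group $U^m=\gamma_3(F_m)/\gamma_6(F_m)$ is abelian. We write it additively and let $F_m$ act by $g\cdot u=gug^{-1}$. The usual formula
$$\delta u=a_1\cdot u(a_2,\dots,a_{m+1})+\sum_{i=1}^m(-1)^iu(\dots,a_ia_{i+1},\dots)+(-1)^{m+1}u(a_1,\dots,a_m)$$
makes $U^*$ a cochain complex. If $G$ has class ≤ 5, evaluation of words is a chain map from $U^*$ to the relative cochains of $G$ with values in $\gamma_3(G)$.

**Lemma 4.2.** *There are $\Phi\in U^2$ and $B\in U^3$ with $\delta B=0$ and $\delta\Phi=3B$ such that, modulo $\gamma_4$,*
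$$\Phi\equiv400\big([a,b,a]+2[a,b,b]\big),\qquad B\equiv400[a,b,c].$$

*Proof.* Let $U_4^m=\gamma_4(F_m)/\gamma_6(F_m)$. By Magnus–Witt, $U^*/U_4^*\cong C^*(L^3)$, and there is an exact sequence
$$0\to C^*(L^5)\to U_4^*\to C^*(L^4)\to0.$$
By Lemma 2.1, $20\cdot H^*(U_4)=0$.

Put $\Phi_0=[a,b,a]+2[a,b,b]$ and $B_0=[a,b,c]$. By (2), both $\delta B_0$ and $\delta\Phi_0-3B_0$ lie in $U_4^*$. Choose $u\in U_4^3$ with $\delta u=20\,\delta B_0$. Then $B_1=20B_0-u$ is a cocycle.

Next, $20\,\delta\Phi_0-3B_1$ is a cocycle in $U_4^3$. Choose $v\in U_4^2$ with $\delta v=20(20\,\delta\Phi_0-3B_1)$. Take $\Phi=400\Phi_0-v$ and $B=20B_1$. ∎

Below we use that $400\equiv1\pmod3$.

**Proposition 4.3.** *If $G$ is nilpotent and $H_1(X;\mathbb F_3)=0$, then $G/\gamma_3(G)^3$ is 2-Engel. In particular, $\gamma_4(G)\le\gamma_3(G)^3$.*

*Proof.* Passing to the quotient, assume $\gamma_3(G)^3=1$.

First let $G$ have class ≤ 5. Then $\Phi$ evaluates to a relative 2-cocycle, which vanishes by Lemma 4.1. For $H=\langle x,y\rangle$, evaluating at $(x,y)$ and $(x^{-1},y)$ gives
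$$[x,y,x][x,y,y]^{\pm2}\in\gamma_4(H).$$
Since $\gamma_3(H)^3=1$, both $[x,y,y]$ and $[x,y,x]$ lie in $\gamma_4(H)$. So $\gamma_3(H)=\gamma_4(H)$, and nilpotency gives $\gamma_3(H)=1$. Thus $G$ is 2-Engel and has class ≤ 3.

In general, apply this to $G/\gamma_6(G)$. We get $\gamma_4(G)=\gamma_6(G)$. Hence $\gamma_4(G)=1$, and the first case applies. ∎

**Lemma 4.4.** *If $G$ is nilpotent, $\gamma_4(G)\le\gamma_3(G)^3$ and $\gamma_3(G)^{27}=1$, then $G$ has class ≤ 5.*

*Proof.* Write $\gamma_i=\gamma_i(G)$. It suffices to show that $\gamma_6=1$ when $\gamma_7=1$. In that case $\gamma_4$ centralizes $\gamma_3$, so $m\mapsto[m,g]$ is a homomorphism $\gamma_3\to\gamma_4$ for each $g\in G$. From $\gamma_4\le\gamma_3^3$ we obtain $\gamma_5\le\gamma_4^3$, and then $\gamma_6\le\gamma_5^3\le\gamma_4^9$.

Every element of $\gamma_4$ has the form $m_1^3\cdots m_r^3$ with $m_i\in\gamma_3$. As $\gamma_3$ has class ≤ 2, the ninth power of this element is
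$$\prod_i m_i^{27}\prod_{i<j}[m_j,m_i]^{9\cdot36}=1.$$
So $\gamma_6=1$. ∎

**Proposition 4.5.** *Let $G$ have class ≤ 5, and let $M=\gamma_3(G)$ have finite exponent $e$. If $H_1(X;\mathbb F_3)=H_2(X;\mathbb F_3)=0$, then $3\nmid e$.*

*Proof.* Suppose $3\mid e$. The group $M$ is abelian. By Proposition 4.3, $G/M^3$ is 2-Engel and $[M,G]\le M^3$. It follows that $M^{e/3}$ is central in $G$.

*Step 1. Every 2-Engel subgroup $K\le G$ has class ≤ 2.*

Let $A$ be the quotient of $M$ by its subgroup of elements of order prime to 3. The word $B$ evaluates to a relative 3-cocycle with values in $A$. By Lemma 4.1, this cocycle is $\delta\psi$ for a relative 2-cochain $\psi$.

Two-generator subgroups of $K$ have class ≤ 2, so $\psi$ vanishes on $K\times K$. Hence $B(x,y,z)$ has trivial image in $A$ for all $x,y,z\in K$. By Levi's theorem, $B(x,y,z)=[x,y,z]^{400}=[x,y,z]$, and this element has order dividing 3. So it is trivial.

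*Step 2. Fix $g\in G$, and put $s=2e/3$ and $w=g^s$. Then*
$$[w,y,z]=[g,y,z]^s\quad\text{for all }y,z\in G.\tag{3}$$

Both $\binom s2$ and $3\binom s3$ are multiples of $e/3$. Put $t=[g,y]$. In $G/Z(G)$, which has class ≤ 4, we have $t^{g^i}=t[t,g]^i[t,g,g]^{\binom i2}$, and these three factors commute. Therefore
$$[w,y]=t^{g^{s-1}}\cdots t^g\,t\equiv t^s[t,g]^{\binom s2}[t,g,g]^{\binom s3}\pmod{Z(G)}.$$
Since $[t,g]\in M$ and $[t,g,g]\in M^3$, the last two factors lie in $M^{e/3}\le Z(G)$. As $[t,z,t]\in\gamma_5(G)$ is central, we get
$$[w,y,z]=[t^s,z]=[t,z]^s[t,z,t]^{\binom s2}.$$
The last factor is trivial because $[t,z,t]\in M^3$. This proves (3).

Define $\tau(y,z)=[w,y,z]$. The $s$-th power map induces a homomorphism $M/M^3\to M^{e/3}$, and $G/M^3$ is 2-Engel of class ≤ 3. So (3) shows that $\tau$ is bimultiplicative and alternating, with central values of order dividing 3. In particular, $w$ lies in the third centre $Z_3(G)$. Also $\tau(y,w)=\tau(w,y)^{-1}=1$ for all $y$.

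*Step 3. The cochain $\tau$ is relative.*

Let $H\le G$ have class ≤ 2, and put $K=\langle w,H\rangle$. Consider a left-normed commutator of weight 4 in elements of $\{w\}\cup H$. If it involves $w$, it is trivial because $w\in Z_3(G)$. Otherwise it lies in $\gamma_4(H)=1$. Thus $K$ has class ≤ 3, so its triple commutator is multiplicative in each variable and satisfies the Jacobi identity.

Given $x,y\in K$, write $x\equiv w^iu$ and $y\equiv w^jv$ modulo $[K,K]$, with $u,v\in H$. Since $[w,y,y]=1$ and $[u,v,v]=1$,
$$[x,y,y]=[u,y,y]=[u,w,y]^j[u,v,w]^j.$$
Here $[u,w,y]=\tau(u,y)^{-1}=\tau(u,v)^{-1}$. The Jacobi identity gives $[u,v,w]=\tau(v,u)\tau(u,v)^{-1}=\tau(u,v)^{-2}$. Hence $[x,y,y]=\tau(u,v)^{-3j}=1$.

So $K$ is 2-Engel, and by Step 1 it has class ≤ 2. Therefore $\tau$ vanishes on $H\times H$.

*Conclusion.* Being bimultiplicative, $\tau$ is a 2-cocycle with values in the trivial module $M^{e/3}$. By Step 3 and Lemma 4.1, it vanishes. Then (3) gives $[g,y,z]^{2e/3}=1$ for all $g,y,z\in G$. These commutators generate the abelian group $M$, which has exponent $e$. This is a contradiction. ∎

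**Proof of Theorem A.** If $G$ is 2-Engel, every three-element subset of $G$ is a simplex, so $X$ is simply connected [GV, Proposition 2.9]. If $G$ has class ≤ 2, then $X$ is contractible.

In the remaining implications $X$ is simply connected, so by Theorem E we may assume that $G$ is nilpotent. Part (i) is then Proposition 4.3. In part (ii), Proposition 4.3 and Lemma 4.4 show that $G$ has class ≤ 5 in either case. Proposition 4.5 then gives $M=1$. ∎

## 5. Constructing highly connected examples

Fix $R=\mathbb Z/e$ and $n\ge3$. Let $T$ be a quotient functor of $L^n$ on finitely generated free $R$-modules, and put
$$\mathcal F(V)=\operatorname{Hom}_R(T(V),R).$$
We view $\alpha\in\mathcal F(V)$ as the $n$-linear form $(v_1,\dots,v_n)\mapsto\alpha([v_1,\dots,v_n])$. Each $\mathcal F(V)$ is a finite abelian group, and forms pull back along linear maps. The *orthogonal sum* of forms on modules $V_i$ is the sum of their pullbacks to $\bigoplus V_i$.

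Let $(W,\omega)$ be the orthogonal sum of the pairs $(R^n,\alpha)$ over all $\alpha\in\mathcal F(R^n)$. For $1\le N\le\infty$, let $(W_N,\omega_N)$ be the orthogonal sum of $N$ copies of $(W,\omega)$. Coordinates and supports in $W_N$ refer to these copies.

Let $Y_N$ be the complex whose simplices are the finite nonempty sets $\sigma\subseteq W_N$ such that $\omega_N$ vanishes on the span of $\{v-v':v,v'\in\sigma\}$. Thus $Y_\infty=\bigcup_{N<\infty} Y_N$.

We use the cross-effect decomposition of Eilenberg and Mac Lane in the following form. Let $\alpha\in\mathcal F(R^S)$ and $J\subseteq S$. Write $p_J$ for the coordinate projection onto $R^J$, and put
$$\alpha_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}p_I^*\alpha\in\mathcal F(R^S).$$
On an $n$-tuple of basis vectors, $\alpha_J$ agrees with $\alpha$ if the set of entries is exactly $J$, and vanishes otherwise. So $\alpha=\sum_{|J|\le n}\alpha_J$, and each summand is pulled back from a member of $\mathcal F(R^n)$. This proves:

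**(U)** *Every $\alpha\in\mathcal F(R^S)$ is the pullback of $\omega_N$ along a linear map $R^S\to W_N$, for some finite $N$.*

Recall that two simplicial maps $f,f'$ are *contiguous* if $f(\sigma)\cup f'(\sigma)$ is a simplex for every simplex $\sigma$. Contiguous maps are homotopic.

**Lemma 5.1.** *If $H^i(T)=0$ for $i\le k+1$, then $Y_\infty$ is $k$-connected.*

*Proof.* Consider the simplicial abelian groups $\widehat A_m=\mathcal F(R^{[m]})$ and $A_m=\mathcal F(R_0^{[m]})$. Restriction $\widehat A\to A$ is onto, because $R_0^{[m]}$ is a direct summand of $R^{[m]}$. Let $\Omega$ be its kernel.

Since $R$ is self-injective, $\pi_iA\cong\operatorname{Hom}_R(H^i(T),R)$. The chain complex of $\widehat A$ has a contracting homotopy, namely pullback along the map $R^{[m+1]}\to R^{[m]}$ with $x_0\mapsto0$ and $x_i\mapsto x_{i-1}$ for $i>0$. Hence $\pi_i\Omega\cong\pi_{i+1}A$, and $\Omega$ is a $k$-connected Kan complex.

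Let $\Sigma$ be a finite complex of dimension $\le k$ with vertex set $S$, and let $g\colon\Sigma\to Y_\infty$ be simplicial. It suffices to show that $g$ is null-homotopic. Extend $g$ linearly to $R^S$, and put $\alpha=g^*\omega_\infty$.

For each simplex $\sigma$, the restriction $\alpha^\sigma$ of $\alpha$ to $R^\sigma$ vanishes on $R_0^\sigma$. After ordering $S$, these restrictions define a map $\Sigma\to\Omega$. It extends over the cone $\Sigma*z$. We obtain compatible forms $\alpha^\sigma\in\mathcal F(R^\sigma)$, vanishing on $R_0^\sigma$, for all simplices $\sigma$ of the cone. The form
$$\alpha'=p_S^*\alpha+\sum_{\sigma\ni z}p_\sigma^*\big((\alpha^\sigma)_\sigma\big)\in\mathcal F(R^{S\cup\{z\}})$$
restricts to $\alpha$ on $R^S$ and to $\alpha^\sigma$ on each $R^\sigma$, as one checks on tuples of basis vectors.

By (U), $\alpha'$ is induced by a linear map $g'$ into some $W_N$. This map defines a simplicial map $\Sigma*z\to Y_N$. So $g'|_\Sigma$ is null-homotopic and induces the same form $\alpha$ on $R^S$ as $g$ does.

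Place $e$ copies $g_1,\dots,g_e$ of $g'|_{R^S}$ in blocks of coordinates that are disjoint from each other and from the support of $g$. We claim that
$$g\simeq g+g_1+\dots+g_e\simeq g_e.$$
In each comparison the two maps have the form $f$ and $f+u$. Here $f$ is simplicial, $f$ and $u$ have disjoint supports, and $u^*\omega_\infty=e\alpha=0$. Differences of points of $f(\sigma)\cup(f+u)(\sigma)$ lie in the orthogonal sum $f(R_0^\sigma)\oplus u(R^S)$, on which $\omega_\infty$ vanishes. So $f+u$ is simplicial and contiguous to $f$.

This proves the claim. Since $g_e$ is null-homotopic, so is $g$. ∎

**Lemma 5.2.** *If $Y_\infty$ is $k$-connected, then $Y_N$ is $k$-connected for all sufficiently large finite $N$.*

*Proof.* Let $\Sigma$ be the $k$-skeleton of $Y_N$. We show that the inclusion $\Sigma\to Y_N$ is null-homotopic for large $N$. For $v\in W_N$ and $I\subseteq\{1,\dots,N\}$, let $v_I$ be obtained from $v$ by setting the coordinates outside $I$ to zero.

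*Step 1. Choosing small sets of coordinates.*

For $\sigma\in\Sigma$, let $\beta_i(\sigma)\in\mathcal F(R^\sigma)$ be the pullback of $\omega$ along the map that sends each vertex of $\sigma$ to its $i$-th coordinate. We choose sets $I(\sigma)\subseteq\{1,\dots,N\}$ with
$$I(\sigma')\subseteq I(\sigma)\ \text{ for }\sigma'\subseteq\sigma,\qquad\sum_{i\notin I(\sigma)}\beta_i(\sigma)=0,\qquad|I(\sigma)|\le b,\tag{4}$$
where $b$ does not depend on $N$.

Put $\kappa=|\mathcal F(R^{k+1})|$, so that $|\mathcal F(R^\sigma)|\le\kappa$. By the pigeonhole principle applied to partial sums, any sequence of $\kappa$ elements of $\mathcal F(R^\sigma)$ has a nonempty subsequence with sum zero.

Proceed by induction on $\dim\sigma$. Let $I'$ be the union of the sets already chosen for the proper faces of $\sigma$. From the complement of $I'$, repeatedly remove nonempty sets of indices on which $\beta_i(\sigma)$ sums to zero, until fewer than $\kappa$ indices remain. Let $I(\sigma)$ consist of $I'$ and these remaining indices. Then (4) holds, with $b$ depending only on $k$ and $\kappa$.

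*Step 2. Moving to vectors of bounded support.*

Choose a vertex $v(\sigma)$ of each $\sigma\in\Sigma$. A vertex of the second barycentric subdivision $\Sigma''$ is a chain $c$ of simplices of $\Sigma$. Put
$$h_0(c)=v(\min c),\qquad h(c)=v(\min c)_{I(\max c)}.$$
The map $h_0\colon\Sigma''\to\Sigma$ is a simplicial approximation to the identity.

Let $c_0\subset\dots\subset c_r$ be a simplex of $\Sigma''$, and put $\sigma_j=\max c_j$. Then $\sigma_0\subseteq\dots\subseteq\sigma_r$, and every $h_0(c_j)$ is a vertex of $\sigma_0$. Partition the coordinates into the blocks
$$J_0=I(\sigma_0),\qquad J_j=I(\sigma_j)\setminus I(\sigma_{j-1})\ \ (1\le j\le r),\qquad J_{r+1}=\{1,\dots,N\}\setminus I(\sigma_r).$$

Restrict the equations (4) for the $\sigma_j$ to $R^{\sigma_0}$ and take differences. This gives $\sum_{i\in J_j}\beta_i(\sigma_0)=0$ for every $j\ge1$. So, for $j\ge 1$, the form $\omega_N$ vanishes on the span $V_j$ of $\{v_{J_j}:v\in\sigma_0\}$.

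Moreover $\sum_{i\in J_0}\beta_i(\sigma_0)=\sum_{i=1}^N\beta_i(\sigma_0)$, which vanishes on $R_0^{\sigma_0}$ because $\sigma_0$ is a simplex. So $\omega_N$ vanishes on the span $V_0$ of $\{(v-v')_{J_0}:v,v'\in\sigma_0\}$.

All differences among the points $h_0(c_j)$ and $h(c_j)$, $0\le j\le r$, lie in the orthogonal sum $V_0\oplus\dots\oplus V_{r+1}$. These points therefore form a simplex of $Y_N$. Thus $h$ is simplicial and contiguous to $h_0$. Each $h(c)$ has support of size at most $b$.

*Step 3. Contracting $h$.*

Let $Y(I)\cong Y_{|I|}$ be the full subcomplex on the vectors supported in $I$. For each $t$, the $k$-skeleton of $Y_t$ is finite and null-homotopic in $Y_\infty$. It is therefore null-homotopic in $Y_{\nu(t)}$ for some finite $\nu(t)\ge t$.

Permuting coordinates gives the following statement. If $|I|\le t$ and $N\ge\nu(t)$, then every map $S^j\to Y(I)$ with $j\le k$ extends to a disc in some $Y(I')\subseteq Y_N$ with $|I'|\le\nu(t)$.

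Put $t_{-1}=0$ and $t_j=\nu\big((j+1)(b+t_{j-1})\big)$, and assume $N\ge t_k$. We extend $h$ over the cone on $\Sigma''$, sending the cone point to $0$. Inductively, the cone on each $j$-simplex $\rho$ will map into some $Y(I)$ with $|I|\le t_j$.

The boundary of the cone on $\rho$ is a $j$-sphere, consisting of $\rho$ and the cones on its $j+1$ facets. It is already mapped into some $Y(I)$ with $|I|\le(j+1)(b+t_{j-1})$. The statement above supplies the required extension. So $h$ is null-homotopic, and hence so is the inclusion of $\Sigma$. ∎

### From forms to groups

Write $W=R^d$, and let $F$ be the free nilpotent group of class $n$ and rank $d$. The form $\omega$ defines a homomorphism $\gamma_n(F)=L^n(\mathbb Z^d)\to R$. Let $\bar F$ be the quotient of $F$ by its kernel.

Finitely generated nilpotent groups are residually finite. So $\bar F$ has a finite quotient $P$ into which $\gamma_n(\bar F)$ injects and through which the natural surjection $\bar F\to W$ factors. After factoring out the Sylow subgroups for primes not dividing $e$, we may assume that every prime dividing $|P|$ divides $e$. The group $\gamma_n(P)$ is identified with the subgroup of $R$ generated by the values of $\omega$.

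For $1\le N\le\infty$, let $P_N$ be the central product of $N$ copies of $P$, with their subgroups $\gamma_n(P)$ identified. It has class $\le n$, and $\gamma_n(P_N)=\gamma_n(P)$. There is a surjection $\pi\colon P_N\to W_N$ with
$$[g_1,\dots,g_n]=\omega_N(\pi g_1,\dots,\pi g_n).$$

A subgroup of $P_N$ therefore has class $\le n-1$ exactly when $\omega_N$ vanishes on its image. So a finite subset of $P_N$ is a simplex of $X_{n-1}(P_N)$ exactly when its image is a simplex of $Y_N$. Any set-theoretic section $\iota$ of $\pi$ is then simplicial, and $\iota\pi$ is contiguous to the identity. Hence $X_{n-1}(P_N)\simeq Y_N$. Lemmas 5.1 and 5.2 now give:

**Proposition 5.3.** *If $H^i(T)=0$ for $i\le k+1$, then $X_{n-1}(P_N)$ is $k$-connected for $N=\infty$ and for all sufficiently large finite $N$.*

## 6. Proofs of Theorems B and C and Corollary D

**Proof of Theorem B.** Take $R=\mathbb Z/9$ and $n=3$. Let $E(V)\subseteq L^3(V)$ be spanned by the elements $[u,v,v]$, and put $T=L^3/3E$. Since $L^3$ vanishes in rank ≤ 1, we have $H^0(T)=H^1(T)=0$.

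The module $L^3(R^3)$ has a basis consisting of $[a,b,c]$, $[a,c,b]$, and the six brackets $[u,v,v]$ with $u\ne v$ in $\{a,b,c\}$. Let $\lambda,\lambda',\lambda''$ be the coordinate functionals of $[a,b,c]$, $[a,c,b]$ and $[a,b,b]$, respectively.

As a trilinear form, $\lambda-\lambda'$ is congruent to the determinant modulo 3. One checks this on basis vectors, using $[b,c,a]=-[a,b,c]+[a,c,b]$. So $\lambda-\lambda'$ maps $E(R^3)$ into $3R$. Consequently $\lambda-\lambda'$, $3\lambda$ and $3\lambda''$ all vanish on $3E(R^3)$, and so belong to $\mathcal F(R^3)$.

The group $C^2(T)$ is generated by $[a,b,a]$ and $[a,b,b]$, and both are killed by 3. Suppose $x[a,b,a]+y[a,b,b]$ is a cocycle, where $x,y\in\mathbb Z$. By (2),
$$(x+y)[a,b,c]+(y-2x)[a,c,b]=0\quad\text{in }T(R^3).$$
Applying $\lambda-\lambda'$ and $3\lambda$ gives $3x\equiv3(x+y)\equiv0\pmod9$. So 3 divides both $x$ and $y$, and the cocycle is zero. Hence $H^2(T)=0$.

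By Proposition 5.3, $X_2(P_N)$ is simply connected for large finite $N$. The form $\lambda-\lambda'$ takes the value 1, so $\gamma_3(P_N)\cong\mathbb Z/9$. The form $3\lambda''$ is nonzero on $[a,b,b]$, so $P_N$ is not 2-Engel. ∎

**Proof of Theorem C.** Take $R=\mathbb Z/e$ and $n=q+1$, and put
$$T(V)=\ker\big(V\otimes\Lambda^{n-1}V\to\Lambda^nV\big).$$
This module is spanned by the elements $u\otimes(u\wedge v_2\wedge\dots\wedge v_{n-1})$, since the quotient of $V\otimes\Lambda^{n-1}V$ by these elements is $\Lambda^nV$.

*The functor $T$ is a quotient of $L^n$.* Let $\theta\colon V^{\otimes j}\to V\otimes\Lambda^{j-1}V$ be the projection. For $j\ge3$, the image of $L^j(V)$ in $\Lambda^jV$ is zero, as in Lemma 2.1. It follows that $\theta(L^n(V))\subseteq T(V)$. It also follows that
$$\theta[\ell,v]=\theta(\ell)\wedge v\qquad(\ell\in L^j(V),\ j\ge3),$$
where $v$ is wedged onto the second tensor factor. Direct expansion gives
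$$\theta[u,v,w]=u\otimes(v\wedge w)-v\otimes(u\wedge w)-2\,w\otimes(u\wedge v).$$
Consequently $\theta[u,v,u]=-3\,u\otimes(u\wedge v)$, and for $n\ge4$,
$$\theta[u,v,w,u,v_5,\dots,v_n]=u\otimes(u\wedge v\wedge w\wedge v_5\wedge\dots\wedge v_n).$$
So $\theta\colon L^n\to T$ is onto when $n\ge4$, and also when $n=3$ and $3\nmid e$.

*The cohomology of $T$ vanishes.* The normalized $m$-cochains of $V\otimes\Lambda^{n-1}V$ are spanned by the monomials involving all of $a_1,\dots,a_m$. They vanish unless $m=n-1$ or $m=n$. In degree $n-1$ they have the basis
$$u_i=a_i\otimes(a_1\wedge\dots\wedge a_{n-1}),\qquad1\le i\le n-1,$$
and all these elements lie in $T$. In degree $n$ they have the basis
$$t_i=(-1)^{i-1}a_i\otimes(a_1\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_n),\qquad1\le i\le n.$$
Each $t_i$ maps to $a_1\wedge\dots\wedge a_n$. So the differences $t_{i+1}-t_i$ form a basis of the normalized $n$-cochains of $T$. Formula (1) gives $\delta u_i=t_{i+1}-t_i$. Hence $H^*(T)=0$.

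By Proposition 5.3, for each $k$ the complex $X_q(P_N)$ is $k$-connected when $N$ is large. The complex $X_q(P_\infty)$ is $k$-connected for every $k$, hence contractible.

Finally, the coordinate functional of $u_1$ gives a member of $\mathcal F(R^{n-1})$ whose values generate $R$. By (U), the values of $\omega$ also generate $R$. So $\gamma_{q+1}(P_N)\cong\mathbb Z/e$, and $P_N$ has class exactly $q+1$. By construction $P_N$ is finite for finite $N$, and $P_\infty$ is countable and locally finite. All these groups are $p$-groups when $e$ is a power of $p$. ∎

**Proof of Corollary D.** Clearly (a) implies (b). Theorem C with $e=p$ shows that (b) implies (c). For $(q,p)=(2,3)$, statement (a) follows from Theorem A(ii). For $q=1$ it is Okay's result, which follows from the principle in Section 3 applied to $f(g)=g^{-1}$. ∎

Proposition 4.5 and Theorem C also determine the possible exponents. A positive integer $e$ is the exponent of $\gamma_3(G)$ for some group $G$ of class ≤ 5 with $X_2(G)$ 2-connected if and only if $3\nmid e$.
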